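\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\lh}{lh}
\newcommand{\rest}{{\restriction}}

\begin{document}

\title[Additivity of microscopic sets]{Additivity of the ideal of microscopic sets by counting decimal words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of reals is microscopic if, for every $\varepsilon>0$, it can be covered by intervals of lengths at most $\varepsilon,\varepsilon^2,\varepsilon^3,\ldots$. We give a short elementary proof of Kwela's theorem that these sets form an ideal of additivity $\omega_1$ (in ZFC). A single formula assigns a microscopic set to each sequence of decimal digits, and a single counting argument shows that the union over uncountably many sequences is never microscopic. We also recover the cofinality of the ideal and Kwela's theorem on covers of lower density zero.
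\end{abstract}

\maketitle

\section{Introduction}

We write $\omega=\{0,1,2,\ldots\}$ and identify a natural number with the set of its predecessors. The symbol $\card(A)$ stands for the cardinality of a set $A$, and $|I|$ for the length of an interval $I$. The empty set counts as an interval.

\begin{definition}[J. Appell, \cite{Appell}]
Let $\mathcal{M}$ consist of those $M\subset\mathbb{R}$ for which, given any $\varepsilon>0$, one can find intervals $J_n$ with $|J_n|\leq\varepsilon^{n+1}$ ($n\in\omega$) and $M\subset\bigcup_{n\in\omega}J_n$. Members of $\mathcal{M}$ are called \emph{microscopic}.
\end{definition}

The basic theory of these sets is due to J. Appell, E. D'Aniello and M. V\"ath \cite{ADV}; see \cite{Survey} for a survey. We need only the following known fact, whose standard proof we include.

\begin{remark}\label{sigma}
The family $\mathcal{M}$ is a $\sigma$-ideal. It is clearly closed under subsets. Given $A_0,A_1,\ldots\in\mathcal{M}$ and $\varepsilon\in(0,1)$, cover each $A_i$ by intervals $J^i_n$ with $|J^i_n|\leq\varepsilon^{2^{i+1}(n+1)}$. Placing $J^i_n$ at position $2^i(2n+1)-1$ gives the required cover of $\bigcup_i A_i$.
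\end{remark}

The \emph{additivity} $\texttt{add}(\mathcal{M})$ is the least cardinality of a subfamily of $\mathcal{M}$ whose union lies outside $\mathcal{M}$. The \emph{cofinality} $\texttt{cof}(\mathcal{M})$ is the least cardinality of a subfamily containing a superset of every member of $\mathcal{M}$. Answering a question of G. Horbaczewska, A. Kwela \cite[Theorem 3.2]{Kwela} proved in ZFC that
$$\texttt{add}(\mathcal{M})=\omega_1.$$
By contrast, the ideal of Lebesgue null sets has additivity $2^\omega$ under Martin's axiom. Our purpose is to give a simpler proof of Kwela's theorem.

The proof in \cite{Kwela} builds one microscopic set by iterating a Spacing Algorithm, and then takes $\omega_1$ of its translates. Much of the work goes into controlling the intervals that meet several translates. This is done by analysing base $7$ expansions of the shifts and estimating asymptotic densities. Recently O. Zindulka, P. Nowakowski and C. Villanueva-Segovia \cite{ZNV} extended the theorem to ideals of dominated sets in many metric spaces, and showed that the cofinality is $2^\omega$ in these cases. As outlined in their introduction, they isolate the combinatorial property of Kwela's set, construct many sets with this property lying mutually far apart in suitable Cantor sets, obtain such sets in other spaces, and prove that uncountably many of them have a large union. Their results are much more general than ours.

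We use a different family of sets, defined in the manner of Liouville numbers. For a sequence of digits $y$, the set $M_y$ consists of reals whose decimal expansions contain extremely long initial segments of $y$. No recursion is needed to define these sets, and they need not be kept apart (each is dense in $[0,1]$). The point is that a word $t$ of known length, followed by enough digits of $y$, identifies both $t$ and $y$ among finitely many candidates. As a result, one injection between finite sets replaces the spacing construction, the separation of copies and the density estimates.

Several ideas are retained from \cite{Kwela}. We escape a cover along nested intervals, we use that this process can get stuck in only countably many places, and we bound the effect of long intervals by a geometric series before counting the short ones. Replacing an interval by at most three words is standard; see \cite{CG} and \cite[Section 2]{ZN} for the passage between the line and sequence spaces. It is also a familiar strategy to find $2^\omega$ sets of which each member of the ideal contains only countably many; compare J. Brendle's work on porosity ideals \cite{Brendle}.

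Section \ref{sec:padding} contains the counting argument and Section \ref{sec:add} deduces the main theorem. Section \ref{sec:further} derives two more known results from the same construction. None of the proofs depends on a cited result.

\section{Padding lemma}\label{sec:padding}

Let $\Sigma=\{0,1,\ldots,9\}$. A \emph{word} is a finite, possibly empty, sequence of elements of $\Sigma$, and $\lh(w)$ is the length of a word $w$. We write $s\subseteq t$ if $s$ is a prefix of $t$ (possibly $s=t$). Two words are \emph{comparable} if one is a prefix of the other. For a word $t$, a sequence $y\in\Sigma^\omega$ and an integer $k\geq1$ put
$$t[y,k]=t^\frown\bigl(y\rest(k\cdot10^{\lh(t)})\bigr).$$
Thus $t[y,k]$ is $t$ padded with the first $k\cdot10^{\lh(t)}$ digits of $y$.

\begin{definition}
Fix a set $F$ of words. A word is \emph{free} if none of its prefixes is in $F$. Given a free word $s$ and $k\geq1$, we say that $y\in\Sigma^\omega$ is \emph{blocked at} $(s,k)$ if there is no word $t\supseteq s$ for which $t[y,k]$ is free.
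\end{definition}

\begin{lemma}[Padding Lemma]\label{padding}
Suppose that $F$ contains at most three words of each length. Then for every free word $s$ and every $k\geq1$, only finitely many sequences are blocked at $(s,k)$.
\end{lemma}

\begin{proof}
Put $m=\lh(s)$ and let $Y$ be a finite set of sequences blocked at $(s,k)$. It is enough to show that $\card(Y)\leq6k\cdot10^m$. Take any $j>m$ so large that the words $y\rest j$, $y\in Y$, are pairwise distinct and $18j\leq10^{j-m}$.

There are $10^{j-m}$ words $t\supseteq s$ of length $j$. Let $T$ consist of those which are comparable with no member of $F$ of length at most $2j$. A member of $F$ of length $n$ rules out no $t$ if $n\leq m$ (as $s$ is free), at most $10^{j-n}$ of them if $m<n\leq j$, and at most one if $j<n\leq2j$. Hence
$$\card(T)\geq10^{j-m}-3\sum_{n>m}10^{j-n}-3j=\tfrac23\cdot10^{j-m}-3j\geq\tfrac12\cdot10^{j-m}.$$

For each $(t,y)\in T\times Y$ choose a prefix $w\in F$ of $t[y,k]$; there is one because $y$ is blocked. Since $w$ is comparable with $t$, we have $\lh(w)>2j$. So $w$ begins with $t^\frown(y\rest j)$, and therefore determines both $t$ and $y$. The map $(t,y)\mapsto w$ is thus injective, which gives
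\begin{equation}\label{count}
\tfrac12\cdot10^{j-m}\card(Y)\leq\card\bigl(\{w\in F:j<\lh(w)\leq j+k\cdot10^j\}\bigr).
\end{equation}
The right-hand side is at most $3k\cdot10^j$, so $\card(Y)\leq6k\cdot10^m$.
\end{proof}

\section{Additivity of the ideal $\mathcal{M}$}\label{sec:add}

For a word $w$ let $0.w$ be the decimal fraction with digits $w$, and let
$$I(w)=[0.w,\ 0.w+10^{-\lh(w)}].$$
Then $I(\emptyset)=[0,1]$, and $s\subseteq t$ implies $I(t)\subset I(s)$. For $y\in\Sigma^\omega$ define
$$M_y=\bigcap_{k\geq1}\ \bigcup_{t}\ I(t[y,k]),$$
where $t$ ranges over all words.

\begin{thm}\label{family}
Every $M_y$ is microscopic, and a microscopic set contains $M_y$ for at most countably many $y\in\Sigma^\omega$.
\end{thm}

\begin{proof}
List all words as $t_0,t_1,\ldots$ in order of nondecreasing length. Then $n+1\leq1+10+\ldots+10^{\lh(t_n)}\leq2\cdot10^{\lh(t_n)}$, and so
$$|I(t_n[y,k])|\leq10^{-k\cdot10^{\lh(t_n)}}\leq\bigl(10^{-k/2}\bigr)^{n+1}.$$
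For each $k$ these intervals cover $M_y$. Hence $M_y$ is microscopic.

Now let $(J_n)_{n\in\omega}$ be intervals with $|J_n|\leq10^{-(n+1)}$. We have to show that they cover $M_y$ for at most countably many $y$. Put
\begin{equation}\label{F}
F=\bigcup_{n\in\omega}\{w:\lh(w)=n+1\textrm{ and }I(w)\cap J_n\neq\emptyset\}.
\end{equation}
The intervals $I(w)$ with $\lh(w)=n+1$ do not overlap and are at least as long as $J_n$, so $F$ contains at most three words of each length. There are countably many pairs $(s,k)$. By the Padding Lemma, all but countably many $y$ are therefore blocked at no pair. It remains to check that
\begin{equation}\label{escape}
\textrm{if $y$ is blocked at no pair, then }M_y\not\subset\bigcup_{n\in\omega}J_n.
\end{equation}

The empty word $s_0$ is free. Given a free word $s_{k-1}$, use the fact that $y$ is not blocked at $(s_{k-1},k)$ to choose a free word $s_k=t[y,k]$ with $t\supseteq s_{k-1}$. The closed intervals $I(s_k)$ decrease, so they have a common point $x$, and $x\in M_y$. For any $n$, some $s_k$ has a prefix $w$ of length $n+1$. Then $x\in I(w)$ and $w\notin F$, so $x\notin J_n$.
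\end{proof}

The main theorem follows at once.

\begin{thm}[Kwela, \cite{Kwela}]\label{main}
$\textup{\texttt{add}}(\mathcal{M})=\omega_1$.
\end{thm}

\begin{proof}
Remark \ref{sigma} gives $\texttt{add}(\mathcal{M})\geq\omega_1$. Take any $Y\subset\Sigma^\omega$ of cardinality $\omega_1$. By Theorem \ref{family}, the sets $M_y$ for $y\in Y$ are microscopic and their union is not.
\end{proof}

\section{Some further consequences}\label{sec:further}

We close with two by-products. The first appears in \cite{ZNV}.

\begin{corollary}
$\textup{\texttt{cof}}(\mathcal{M})=2^\omega$.
\end{corollary}

\begin{proof}
If $\mathcal{B}\subset\mathcal{M}$ contains a superset of every $M_y$, then Theorem \ref{family} yields $2^\omega\leq\card(\mathcal{B})\cdot\omega$, so $\card(\mathcal{B})\geq2^\omega$. Conversely, given $M\in\mathcal{M}$, take covers of $M$ for $\varepsilon=\frac12,\frac13,\ldots$ and intersect their unions. The result is a microscopic Borel superset of $M$, and there are only $2^\omega$ Borel sets.
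\end{proof}

The \emph{lower asymptotic density} of $D\subset\omega$ is
$$\underline{d}(D)=\liminf_{N\to\infty}\frac{\card(D\cap N)}{N}.$$
By \cite[Theorem 3.1]{Kwela}, there is a bounded microscopic set whose covers, for small $\varepsilon$, cannot be indexed by a set of lower asymptotic density zero. Each $M_y$ is such a set.

\begin{proposition}
Let $y\in\Sigma^\omega$ and $D\subset\omega$. If $M_y$ is covered by intervals $(J_n)_{n\in D}$ with $|J_n|\leq10^{-(n+1)}$, then $\underline{d}(D)>0$.
\end{proposition}

\begin{proof}
Put $J_n=\emptyset$ for $n\notin D$ and define $F$ by (\ref{F}). For every $N$, the set $F$ has at most $3\card(D\cap N)$ words of length at most $N$. By (\ref{escape}), $y$ is blocked at some pair $(s,k)$. Hence (\ref{count}) holds with $Y=\{y\}$ and $m=\lh(s)$ for all sufficiently large $j$. Given a large $N$, choose $j$ with $(k+1)10^j\leq N<(k+1)10^{j+1}$. Then $j+k\cdot10^j\leq N$, so
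$$3\card(D\cap N)\geq\tfrac12\cdot10^{j-m}\geq\frac{N}{20(k+1)10^m}.$$
Thus $\underline{d}(D)\geq1/(60(k+1)10^m)>0$.
\end{proof}

\end{document}
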